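# Isotropic SL(2,ℝ)-invariant subbundles of the Hodge bundle exist exactly in genus at least four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal H_g$ be the moduli space of unit-area translation surfaces of genus $g$. We rescale surfaces to unit area without comment. Let $\mu$ be an ergodic $SL(2,\mathbb R)$-invariant probability measure on $\mathcal H_g$.

An *invariant subbundle* over $\mu$ is a measurable family of subspaces $V(X,\omega)\subset H^1(X;\mathbb R)$, defined almost everywhere, that is compatible with the $SL(2,\mathbb R)$-action and with all translation isomorphisms. It is *isotropic* if the intersection form vanishes on it. If $(X,\omega)$ is an origami, every subspace invariant under the affine group $\mathrm{Aff}(X,\omega)$ defines an invariant subbundle over its orbit.

As in the question of Eskin and Forni answered in [MW], the bundle must be defined over moduli space itself, and not merely over an abstract finite cover.

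### Previous results

Matheus and Weitze-Schmithüsen [MW] constructed the first nonzero isotropic invariant subbundles. Their smallest example is an origami of genus 15 with 512 squares, and they also give an infinite family in larger genera. The isotropic subbundles they obtain have dimension at most 3, have finite monodromy, and lie over orbits of origamis. I know of no later improvement of these examples, although I am relying on memory of the literature.

Later work concerns the Forni bundle, which contains every isotropic invariant subbundle [EM], and zero Lyapunov exponents.

* Their general structure is described in [AEM, Fi].
* There are no zero exponents in genus 2 [Ba]. In genus 3 they occur only for the Eierlegende Wollmilchsau [Au, ABN].
* Families of covers with unitary or virtually constant pieces of cohomology appear in [Mc, GH, Ma].

A virtually constant piece gives isotropic subbundles over an abstract finite cover. These need not descend to moduli space, as the Wollmilchsau shows (§3).

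### New results

Let $I(g)$ be the largest dimension of an isotropic invariant subbundle over any $\mu$ on $\mathcal H_g$.

**Theorem A.** *Nonzero isotropic invariant subbundles exist in genus $g$ if and only if $g\ge4$. For every $g\ge 4$,*
$$\lfloor g/3\rfloor\le I(g)<\frac{5g+1}{6}.$$
*The lower bound is realised over the orbit of an explicit origami with at most $8\lfloor g/3\rfloor+12$ squares. In genus 4 this origami has 16 squares.*

The new part is the construction. The obstructions follow quickly from known theorems, and they show that both the genus threshold and the linear order of growth are optimal.

A *half-translation surface* $(S,q)$ is a closed Riemann surface with a nonzero quadratic differential having at most simple poles. We allow $q$ to be a square.

**Theorem B.** *Let $(S,q)$ be any half-translation surface of genus at most 2, other than a flat torus, and let $\mathcal N$ be its orbit closure. For every $k$ there is a translation surface covering $(S,q)$ whose orbit closure $\mathcal M$ has the following properties.*

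1. *$\mathcal M$ maps equivariantly and finite-to-one onto $\mathcal N$, and has the same dimension, rank and field of definition.*
2. *$\mathcal M$ carries a flat isotropic invariant subbundle of dimension $k$ with trivial monodromy.*

Every orbit closure is the support of an ergodic invariant probability measure [EMM]. Applying Theorem B to the genus-zero quotients of hyperelliptic translation surfaces gives isotropic subbundles over orbit closures of **every rank**. Veech's regular polygon surfaces give them over **non-arithmetic Teichmüller curves**, with trace fields of arbitrarily large degree.

**Theorem C.** *There is an origami whose orbit carries a 4-dimensional isotropic invariant subbundle with infinite monodromy. The closure of the monodromy group has identity component $SU(2)$, acting on $\mathbb R^4=\mathbb C^2$.*

Theorems B and C rest on a general method for descending from finite covers to moduli space (Proposition 2).

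### Borrowed ideas

Fibre products of Belyi maps with an elliptic curve were used by Möller [Mö]. Grivaux and Hubert [GH] used covers branched over three points to produce zero exponents. Labelling points by ramification data is the method of [MW]. The genus-two step of Lemma 5 adapts a trick of Bogomolov and Tschinkel [BT], which Marković [Ma] applied to mapping class groups.

Throughout, homeomorphisms preserve orientation and fibre products are normalised. Standard facts on mapping class groups are in [FM].

## 2. The construction for Theorem A

Let $E=\mathbb C/2\mathbb Z[i]$, tiled by four unit squares. The quotient map $E\to E/\pm1=\mathbb P^1$ has four branch values, which we call $0,1,\infty,t$.

Let $\beta:B\to\mathbb P^1$ be a connected cover of degree $d$, branched only over $0,1,\infty$. Let $h$ be the genus of $B$. Write $s_0,s_1,s_\infty$ for the local monodromies and $G\subset S_d$ for the group they generate. Put
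$$X_\beta=B\times_{\mathbb P^1}E,$$
with projections $\rho:X_\beta\to B$ and $\pi:X_\beta\to E$, and let $\omega=\pi^*dz$.

Let $n$ be the total number of cycles of $s_0,s_1,s_\infty$, and let $n_{\rm odd}$ be the number of those of odd length. Fixed points count as cycles. The double cover $\rho$ is branched at the $d$ points above $t$ and at the $n_{\rm odd}$ points given by odd cycles. Hence $X_\beta$ is connected, and it is an origami with $4d$ squares.

By Riemann–Hurwitz, $2h-2=d-n$, and the genus $g$ of $X_\beta$ satisfies $2g-2=4h-4+d+n_{\rm odd}$. Therefore
$$g=3h-2+\frac{n+n_{\rm odd}}2. \tag{1}$$

The cover $\pi$ is branched at most at the three points of $E[2]$ above $0,1,\infty$, with local monodromies conjugate to $s_0^2,s_1^2,s_\infty^2$. Its monodromy group is again $G$. Indeed, $\pi_1(E\setminus E[2])$ has index two in $\pi_1(\mathbb P^1\setminus\{0,1,\infty,t\})$, and the other coset contains the loop around $t$, whose monodromy for $\beta$ is trivial.

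**Proposition 1.** *Suppose that $G$ is primitive, and that $s_0^2,s_1^2,s_\infty^2$ are all nontrivial and do not all have the same cycle type. Then $\mathrm{Aff}(X_\beta,\omega)$ preserves $H=\rho^*H^1(B;\mathbb R)$ and acts on it through a group of order at most 2. It preserves an isotropic subspace of dimension $h$.*

*Proof.* A primitive group has trivial centraliser in $S_d$ unless it is cyclic of prime order. The hypothesis on cycle types excludes that case. So neither $\beta$ nor $\pi$ has a nontrivial deck transformation.

The image of $H_1(X_\beta;\mathbb Z)$ in $H_1(E;\mathbb Z)$ defines an unramified cover of $E$ through which $\pi$ factors. Since $G$ is primitive and $\pi$ is ramified, this cover is trivial. Hence the lattice of absolute periods of $\omega$ is $2\mathbb Z[i]$.

Let $f\in\mathrm{Aff}(X_\beta,\omega)$ have derivative $M$. Then $M$ preserves the period lattice. The map $\pi f-M\pi:X_\beta\to E$ has zero derivative, so it is constant. Thus
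$$\pi f=f_E\,\pi,\qquad f_E(z)=Mz+z_0 .$$
The map $f_E$ permutes the three branch points of $\pi$ and preserves their cycle types. These points lie in $E[2]$, so $z_0\in E[2]$, and $f_E$ commutes with $-1$.

The deck involution $\sigma$ of $\rho$ covers $-1$. Hence $f\sigma f^{-1}\sigma^{-1}$ is a deck transformation of $\pi$, and so is trivial. Therefore $f$ descends to a homeomorphism $f_B$ of $B$, and $f$ preserves $H$. The map $f_B$ covers the homeomorphism $f_{\mathbb P}$ of $\mathbb P^1$ induced by $f_E$.

The action of $f_{\mathbb P}$ on $\{0,1,\infty\}$ defines a homomorphism $\mathrm{Aff}(X_\beta,\omega)\to S_3$. Its image has order at most 2, because the three cycle types are not all equal.

Suppose $f$ is in the kernel. The pure mapping class group of a sphere with three marked points is trivial, so $f_{\mathbb P}$ is isotopic to the identity relative to $\{0,1,\infty\}$. The isotopy may move $t$, but it lifts to $B$ because $\beta$ is unbranched there. So $f_B$ is isotopic to a deck transformation of $\beta$, that is, to the identity. Hence $f$ acts trivially on $H$.

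Finally, $H$ is symplectic of dimension $2h$. The two eigenspaces of a symplectic involution are symplectic and mutually orthogonal. The sum of a Lagrangian subspace from each is invariant, isotropic and of dimension $h$. ∎

Now let $g\ge4$ and $h=\lfloor g/3\rfloor$. Let $a$ be the $d$-cycle $x\mapsto x+1$ on $\mathbb Z/d$. Take $(s_0,s_1,s_\infty)=(a,b,(ab)^{-1})$, with $d$ and $b$ as in the table. In the product $ab$, the permutation $b$ acts first.

| $g$ | $d$ | $b$ | $ab$ | $(n,n_{\rm odd})$ |
|---|---|---|---|---|
| $3h$, $h\ge2$ | $2h+2$ | $(0\;2)(1\;3\;4\cdots d{-}1)$ | $(0\;3\;5\cdots d{-}1\;\;2\;\;1\;\;4\;6\cdots d{-}2)$ | $(4,0)$ |
| $3h+1$ | $2h+2$ | $(1\;2\cdots d{-}1)$ | $(0\;\;1\;3\cdots d{-}1\;\;2\;4\cdots d{-}2)$ | $(4,2)$ |
| $3h+2$ | $2h+3$ | $(0\;1)(2\;3\cdots d{-}1)$ | $(0\;2\;4\cdots d{-}1\;\;3\;5\cdots d{-}2)$ | $(5,3)$ |

In each row $d-n=2h-2$. So $B$ has genus $h$, and $X_\beta$ has genus $g$ by (1).

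Each of $a,b,ab$ has a cycle of length at least 3, so their squares are nontrivial. Moreover, $b^2$ has a fixed point and $a^2$ has none, so the cycle types are not all equal.

It remains to check primitivity. In the last two rows, $G$ is transitive and contains a $(d-1)$-cycle, so it is 2-transitive.

In the first row, suppose $\Delta\ni0$ is a block with $1<|\Delta|<d$. Since $a\in G$, the block $\Delta$ is a subgroup of $\mathbb Z/d$. As $d\ge6$, it is not $\{0,2\}$, so it meets the long cycle of $b$. Now $b^2$ fixes $0$ and hence preserves $\Delta$. So $\Delta$ contains $0$ together with a $b^2$-orbit of size $d/2-1$ that avoids $\{0,2\}$. This forces $\Delta$ to be the subgroup of even residues. But then $2\in\Delta$ as well, so $|\Delta|>d/2$, a contradiction.

Proposition 1 now gives $I(g)\ge\lfloor g/3\rfloor$, using $4d\le 8h+12$ squares.

**Example.** For $g=4$ the origami lies in $\mathcal H(2,1,1,1,1)$. With a suitable numbering, its right and upper neighbour permutations are
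$$(1\;6\;2\;7\;3\;8\;4\;5)(9\;16\;12\;15\;11\;14\;10\;13),$$
$$(1\;9)(2\;12\;4\;11\;3\;10)(5\;13)(6\;15\;7\;16\;8\;14).$$

## 3. The obstructions in Theorem A

Let $1=\lambda_1\ge\dots\ge\lambda_g\ge0$ be the nonnegative Kontsevich–Zorich exponents of $\mu$. By [EM], $\mu$ is the affine measure on an orbit closure. We use four known results.

* **(F1)** Every isotropic invariant subbundle lies in the Forni bundle, which is symplectic and has only zero exponents [EM, Appendix A].
* **(F2)** In genus 2, $\lambda_2\in\{1/3,1/2\}$ [Ba; see also EKZ].
* **(F3)** The orbit of the Eierlegende Wollmilchsau is the only orbit closure in genus 3 with a zero exponent [ABN].
* **(F4)** If $\mu$ lives in the stratum $\mathcal H(m_1,\dots,m_s)$, then $\sum_i\lambda_i\ge\frac1{12}\sum_j\frac{m_j(m_j+2)}{m_j+1}$. This follows from [EKZ, Theorem 1], whose regularity hypothesis was proved in [AMY].

Let $V$ be an isotropic invariant subbundle of dimension $k\geq1$. By (F1), at least $k$ of the $\lambda_i$ vanish. This excludes $g=1$, and by (F2) it excludes $g=2$. By (F4),
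$$g-k\ \ge\ \sum_i\lambda_i\ >\ \frac{2g-2}{12},$$
which gives $k<(5g+1)/6$.

Suppose $g=3$. By (F3), we are on the orbit of the Wollmilchsau. Its translation group is the quaternion group $Q_8$, and its quotient by the central involution is a torus. So the $(+1)$-eigenspace of that involution is the plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, whose exponents are $\pm1$.

The fibres of $V$ are $Q_8$-invariant and have zero exponents. They therefore lie in the $(-1)$-eigenspace, where the action of $Q_8$ makes them vector spaces over the quaternions. Thus $4$ divides $k$. This is impossible, since $1\le k\le3$. Theorem A is proved. ∎

## 4. Descent to moduli space

Let $(S,q_0)$ be a half-translation surface whose set $P$ of zeros and poles is nonempty. Let $r:Y\to S$ be a connected finite Galois cover, branched only over $P$. Assume that $Y$ has genus at least 2 and that $r^*q_0=\eta_0^2$ for an Abelian differential $\eta_0$.

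Let $L\subset GL(H^1(Y;\mathbb Z))$ be the group induced by all lifts to $Y$ of homeomorphisms of $(S,P)$.

**Proposition 2.** *There is a translation cover $p:X\to (Y,\eta_0)$, branched only over zeros of $\eta_0$, whose orbit closure $\mathcal M$ has the following properties.*

1. *$\mathcal M$ maps equivariantly and finite-to-one onto the orbit closure of $(S,q_0)$, and has the same dimension, rank and field of definition.*
2. *If $V\subset H^1(Y;\mathbb R)$ is preserved by a finite-index subgroup of $L$, then $p^*V$ extends to a flat invariant subbundle over $\mathcal M$. If a finite-index subgroup fixes $V$ pointwise, this subbundle has trivial monodromy.*

We need two lemmas. The second is a form of the classical neatness of congruence subgroups.

**Lemma 3.** *Let $v_i:(X,\omega)\to(Z_i,\zeta_i)$, $i=1,2$, be translation covers of the same degree $N$, both totally ramified at the same point $x$. Then $v_2=\psi v_1$ for a translation isomorphism $\psi$.*

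*Proof.* Choose a coordinate $z$ centred at $x$ with $\omega=d(z^{N\theta})$, and coordinates $w_i$ centred at $v_i(x)$ with $\zeta_i=d(w_i^\theta)$. Then $w_i\circ v_i$ is a constant multiple of $z^N$. So near $x$ the two maps have the same full fibres, namely the sets $\{\epsilon z:\epsilon^N=1\}$.

Let $\varphi$ be a meromorphic function on $Z_2$. The function $\varphi\circ v_2$ agrees with its average over the fibres of $v_1$ near $x$, and hence everywhere. Together with the symmetric argument, this gives $v_1^*\mathbb C(Z_1)=v_2^*\mathbb C(Z_2)$. So $v_2=\psi v_1$ for a biholomorphism $\psi$, and necessarily $\psi^*\zeta_2=\zeta_1$. ∎

**Lemma 4.** *Let $\gamma\in GL(n,\mathbb Z)$ be congruent to the identity modulo $\ell\ge3$, and let $m\ge1$. Every subspace preserved by $\gamma^m$ is preserved by $\gamma$, and every vector fixed by $\gamma^m$ is fixed by $\gamma$.*

*Proof.* Let $\Lambda$ consist of $1$ and the eigenvalues of $\gamma$. Its elements are algebraic units congruent to $1$ modulo $\ell$. Suppose a ratio $\xi$ of two of them is a root of unity. Then $(\xi-1)/\ell$ is an algebraic integer whose conjugates all have modulus less than 1, so $\xi=1$.

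Thus $x\mapsto x^m$ is injective on $\Lambda$, and it has nonzero derivative there. Hermite interpolation of its local inverses gives a polynomial $R$ with $R(\gamma^m)=\gamma$ and $R(1)=1$. Both claims follow. ∎

*Proof of Proposition 2.* Regard $r$ as a fixed topological cover. Let $\mathcal D$ be the set of translation structures $\eta$ on $Y$ such that $\eta^2=r^*q$, where $q$ is a half-translation structure on $S$ with the same area, singular points and cone angles as $q_0$. The group $SL(2,\mathbb R)$ acts on $\mathcal D$.

All $\eta\in\mathcal D$ have the same nonempty zero set $\Sigma$ and the same cone angles. Let $2\pi c$ be the sum of the cone angles at the points of $\Sigma$.

**Step 1: the cover.** Choose an odd prime $\ell>c$. Let $u:Z\to Y$ be the unramified homology cover with deck group $A=H_1(Y;\mathbb Z/\ell)$. Write $u^{-1}(\Sigma)=\{z_1,\dots,z_m\}$.

Choose odd integers $e_1,\dots,e_m$ with $e_m>c$ and $e_i>c\,e_{i+1}$ for $i<m$. Put $N=e_1$, and choose an $e_i$-cycle in $S_N$ for each $i$. The product of these cycles is even, so it is a commutator in $S_N$ by Ore's theorem [Or]. Since $Z$ has positive genus, there is a cover $v:X\to Z$ of degree $N$, branched only at the $z_i$, with these local monodromies. It is connected because one of them is an $N$-cycle.

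Put $p=uv$, and let $x_i\in X$ be the point of ramification index $e_i$ over $z_i$. For every $\eta\in\mathcal D$, the cone angle of $p^*\eta$ at $x_i$ lies between $2\pi e_i$ and $2\pi ce_i$. All other points have angle at most $2\pi c$. Hence each $x_i$ is the only point with its cone angle.

**Step 2: rigidity.** Let $\eta,\eta'\in\mathcal D$, and let $f:(X,p^*\eta)\to(X,p^*\eta')$ be a translation isomorphism. We claim that *$f$ descends to $Y$ and to $S$, and that the induced map $f_Y$ acts trivially on $H_1(Y;\mathbb Z/\ell)$.*

By Step 1, $f$ fixes every $x_i$. Lemma 3, applied to $v$ and $vf$ at $x_1$, shows that $f$ descends to a translation isomorphism $f_Z:(Z,u^*\eta)\to(Z,u^*\eta')$. This map fixes every $z_i$.

The translation group of $(Z,u^*\eta)$ acts freely on the $c|A|$ rightward horizontal germs issuing from the zeros. So $A$ has index at most $c<\ell$ in this group. By Sylow's theorems, $A$ is its unique Sylow $\ell$-subgroup. The same holds for $\eta'$. Therefore $f_Z$ normalises $A$ and descends to a translation isomorphism $f_Y:(Y,\eta)\to(Y,\eta')$.

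Conjugation by $f_Z$ on $A$ is the action of $f_Y$ on $H_1(Y;\mathbb Z/\ell)$. It is trivial, because $f_Z$ fixes the free orbit $Az_1$ pointwise.

Now let $\delta$ be a deck transformation of $r$. Both $\delta$ and $f_Y\delta f_Y^{-1}$ are holomorphic for the complex structure of $\eta'$, and they act in the same way on $H_1(Y;\mathbb Z/\ell)$. By Serre's lemma, automorphisms of a Riemann surface of genus at least 2 act faithfully on this group when $\ell\ge3$. So $f_Y$ commutes with $\delta$. As $r$ is Galois, $f_Y$ descends to an isomorphism $(S,q)\to(S,q')$, which preserves $P$. This proves the claim.

**Step 3: the orbit closure.** Let $\mathcal C$ be the space of towers
$$(X,p^*\eta)\to(Y,\eta)\to(S,q),\qquad \eta\in\mathcal D,$$
up to isomorphism of towers. Deformations of $(S,q)$ in its stratum lift uniquely to the tower, and there are finitely many towers over each $(S,q)$. So $\mathcal C$ is a finite orbifold cover of a union of components of the stratum of $q_0$.

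The forgetful map from $\mathcal C$ to the stratum of $X$ is continuous and equivariant. It is injective by Step 2.

It is also proper. Suppose $(S,q)$ has a saddle connection of length $\varepsilon$. Its preimage in $X$ has total length $\varepsilon\deg(rp)$ and continues straight through every regular point. So the preimage contains a saddle connection or a closed geodesic of at most that length. By the usual compactness criterion for strata, $X$ leaves every compact set when $(S,q)$ does.

Thus $\mathcal C$ embeds as a closed invariant subset of the stratum of $X$, and it contains $\mathcal M$. The finite map $\mathcal C\ni X\mapsto(S,q)$ is proper and equivariant, so it sends $\mathcal M$ onto the orbit closure of $(S,q_0)$. In period coordinates the two orbit closures are related by pullback of cohomology classes. Pullback is linear, is defined over $\mathbb Q$, and scales the intersection form. This gives (1).

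**Step 4: the bundle.** Assign the subspace $p^*V$ to every surface $(X,p^*\eta)$ with $\eta\in\mathcal D$. We check that this respects isomorphisms.

If $f$ is a translation isomorphism between two such surfaces, Step 2 shows that $\gamma=f_Y^*$ lies in $L$ and is congruent to the identity modulo $\ell$. Some positive power of $\gamma$ preserves $V$, so $\gamma$ preserves $V$ by Lemma 4. Hence $f^*$ preserves $p^*V$.

The assignment therefore defines a subbundle over $\mathcal C\supset\mathcal M$, which is flat and invariant by construction. If a finite-index subgroup of $L$ fixes $V$ pointwise, Lemma 4 shows that every such $f^*$ fixes $p^*V$ pointwise. This gives (2). ∎

## 5. Proof of Theorem B

Let $W\to S$ be a finite cover branched only over a finite set $P$. Call a subspace $F\subset H^1(W;\mathbb R)$ *virtually fixed* if every element of some finite-index subgroup of $\mathrm{Homeo}(S,P)$ has a lift that acts as the identity on $F$.

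**Lemma 5.** *Let $S$ have genus at most 2. Assume $|P|\ge3$ in genus 0 and $|P|\ge1$ in genus 1. For every $k$, some connected finite cover $W\to S$, branched only over $P$, has a virtually fixed symplectic subspace of dimension at least $2k$.*

*Proof.* The Fermat quartic $x^4+y^4=1$ has genus 3. The function $x^4$ on it is branched only over $0,1,\infty$, and all ramification indices over these values equal 4. Composing with an unramified cover gives a map $\beta:B\to\mathbb P^1$ with the same properties and with $B$ of genus at least $k$.

*Genus 0.* Identify three points of $P$ with $0,1,\infty$, and take $W=B$. A homeomorphism fixing these three points is isotopic to the identity relative to them, so it has a lift isotopic to the identity. Thus $H^1(B;\mathbb R)$ is virtually fixed.

*Genus 1.* Identify $S$ topologically with $\mathbb C/\mathbb Z[i]$ so that $0\in P$. Take
$$W=X_\beta\to E\to S.$$
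This cover is branched only over $0$, and **all its ramification indices are 1 or 2**.

A matrix in $SL(2,\mathbb Z)$ congruent to the identity modulo 2 acts on $E$ and fixes $E[2]$ pointwise. By the genus 0 case, the induced map of $\mathbb P^1$ has a lift to $B$ isotopic to the identity. The maps of $E$ and $B$ together define a lift to $X_\beta$ that fixes $\rho^*H^1(B;\mathbb R)$ pointwise. Every homeomorphism of $(S,0)$ is isotopic relative to $0$ to a linear map, and such isotopies lift. So $\rho^*H^1(B;\mathbb R)$ is virtually fixed.

*Genus 2.* Let $\iota$ be the hyperelliptic involution, and let $w_1,\dots,w_6$ be the branch values of $S\to S/\iota$. Let $T\to S/\iota$ be the double cover branched at $w_1,\dots,w_4$. It is a torus. Choose $o\in T$ above $w_5$.

Let $W_1\to T$ and $F_1\subset H^1(W_1;\mathbb R)$ be given by the genus 1 case for $(T,\{o\})$. Put
$$C=S\times_{S/\iota}T,\qquad W=C\times_TW_1.$$
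The cover $C\to S$ is unramified. The double cover $C\to T$ is branched at the four points above $w_5$ and $w_6$, and in particular at $o$. The ramification indices of $W_1\to T$ over $o$ divide 2, so $W\to C$ is unramified. Hence $W\to S$ is unramified. The surface $W$ is connected, because the double cover $W\to W_1$ has branch points above $w_6$.

Consider the homeomorphisms $f$ of $S$ that commute with $\iota$ and fix its six fixed points. Each induces a homeomorphism of $S/\iota$, which has a unique lift $f_T$ to $T$ fixing $o$. The map $f\mapsto f_T$ is a homomorphism. So, for $f$ in a finite-index subgroup, $f_T$ has a lift to $W_1$ that fixes $F_1$ pointwise. These maps together define a lift of $f$ to $W$ that fixes the pullback of $F_1$ pointwise.

Every mapping class of a closed genus 2 surface has a representative commuting with $\iota$. So these maps $f$ represent a finite-index subgroup of the mapping class group of $S$. Since $W\to S$ is unramified, all isotopies of $S$ lift, including those that move $P$. The pullback of $F_1$ is therefore virtually fixed. ∎

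To prove Theorem B, we may assume $k\ge2$. The singular set $P$ of $q$ satisfies the hypothesis of Lemma 5. Take $W$ and $F$ from that lemma.

Choose a finite Galois cover $Y\to S$, branched only over $P$, that dominates $W$ and, if $q$ is not a square, the orientation double cover of $q$. Then $Y$ has genus at least 2, and $q$ pulls back to a square.

Among all lifts to $Y$ of homeomorphisms of $(S,P)$, those normalising $\mathrm{Deck}(Y/W)$ form a finite-index subgroup, and they descend to $W$. Among all lifts to $W$, those fixing $F$ pointwise have finite index, since $F$ is virtually fixed and $\mathrm{Deck}(W/S)$ is finite. So a finite-index subgroup of $L$ fixes the pullback of $F$ to $Y$ pointwise.

This pullback is symplectic of dimension at least $2k$. Apply Proposition 2 to a $k$-dimensional isotropic subspace of it. ∎

## 6. Proof of Theorem C

Let $S=E/\pm1$ be the square pillowcase, with corners $P=\{p_1,\dots,p_4\}$. Let $Y\to S$ be the homology cover with deck group $D=H_1(S\setminus P;\mathbb Z/14)$. It dominates $E$, so $Y$ is an origami, and it satisfies the hypotheses of §4.

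Every mapping class of $(S,P)$ has an affine representative, and all of these lift to $Y$. Let $\mathcal A$ be the group of these affine lifts. Its image in $GL(H^1(Y;\mathbb Z))$ is $L$.

Let $\mathcal A_0\subset\mathcal A$ be the finite-index subgroup lying over the pure mapping class group. It commutes with $D$. The pure mapping class group is generated by three Dehn twists $T_{12},T_{13},T_{23}$, where $T_{ij}$ is a twist about a curve enclosing $p_i$ and $p_j$. By the lantern relation, their product in a suitable order is trivial.

We use the following classical facts on hypergeometric monodromy [DM; see also Mc]. Suppose a character $\chi$ of $D$ sends the loop around $p_j$ to $e^{2\pi i\mu_j}$, where $0<\mu_j<1$ and $\sum\mu_j=1$. Then:

* The eigenspace $H_\chi\subset H^1(Y;\mathbb C)$ has dimension 2.
* The Hermitian form $i\int\alpha\wedge\overline{\alpha'}$ is definite on $H_\chi$.
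* A lift of $T_{jk}$ acts on $H_\chi$ with eigenvalues $1$ and $e^{\pm2\pi i(\mu_j+\mu_k)}$, where the sign depends on conventions.

Take $(\mu_1,\mu_2,\mu_3,\mu_4)=\frac1{14}(1,1,1,11)$.

**Density.** The three twists act in $PU(H_\chi)\cong SO(3)$ as rotations through the angle $2\pi/7$, and their product is trivial. They cannot share an axis, because $\pm1\pm1\pm1\not\equiv0\pmod 7$. In a proper closed subgroup of $SO(3)$, all elements of order 7 share an axis. So $\mathcal A_0$ has dense image in $SO(3)$.

The group $\mathcal A_0$ is generated by $D$ and lifts of the three twists, so its determinant on $H_\chi$ has finite image.

Let $\tau\in\mathcal A$ be a lift of the pillowcase involution inducing $(p_1\,p_2)(p_3\,p_4)$ that comes from a half-period translation of $E$. It belongs to the finite normal subgroup of $\mathcal A$ consisting of elements with derivative $\pm I$. So its centraliser has finite index.

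We can therefore choose a finite-index subgroup $\Gamma\subset\mathcal A_0$ that commutes with $\tau$ and acts on $H_\chi$ through $SU(2)$. Every finite-index subgroup of $\Gamma$ has dense image in the connected group $SO(3)$, and hence in $SU(2)$.

**The isotropic subspace.** Let
$$U=\{\alpha+\bar\alpha:\alpha\in H_\chi\}\subset H^1(Y;\mathbb R).$$
Identify $U$ with $H_\chi\cong\mathbb C^2$ using an orthonormal basis. The intersection form $\langle\cdot,\cdot\rangle$ on $U$ is then a nonzero multiple of the imaginary part of the standard Hermitian form. The real-linear map $j(z,w)=(-\bar w,\bar z)$ commutes with $SU(2)$ and reverses the sign of this form.

The space $\tau^*U$ comes in the same way from the character with weights $\frac1{14}(1,1,11,1)$. This character is neither $\chi$ nor $\bar\chi$. Hence $U\cap\tau^*U=0$, and the two spaces are symplectically orthogonal. Define
$$V=\{x+\tau^*jx:\ x\in U\}.$$
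This space is $\Gamma$-invariant and is isomorphic to $U$ as a representation of $\Gamma$. It is isotropic, since
$$\langle x+\tau^*jx,\;y+\tau^*jy\rangle=\langle x,y\rangle+\langle jx,jy\rangle=0 .$$

Proposition 2 gives an origami $p:X\to Y$ over whose orbit $p^*V$ is an isotropic invariant subbundle. By Step 2 of its proof, $\mathrm{Aff}(X)$ descends to a subgroup of $\mathcal A$. This subgroup has finite index, because $\mathcal A$ permutes the finitely many covers of $Y$ of degree $\deg p$ that are branched only over the zeros. So the closure of the monodromy group of $p^*V$ has identity component $SU(2)$. ∎

## 7. What remains open

I have not determined the exact value of $I(g)$ for $g\ge4$. I also do not know whether Theorem B holds for all base surfaces of genus at least 3. The Putman–Wieland conjecture predicts that Lemma 5 fails in that range.
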